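\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\altdes}{altdes}
\DeclareMathOperator{\altmaj}{altmaj}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Alternating descents via signs and reversals]
{Alternating descent polynomials\\ via signs and reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Ma, Wang and Wang proved two main theorems on alternating descents. The
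alternating Eulerian polynomials are unimodal, with $\gamma$-vectors governed by
Simsun permutations, and the enumerator of the alternating major index has a
factorization that is a $q$-analog of $n!=2^{\ell}m$ with $m$ odd. We give short
proofs of both from the definitions. The factorization comes from a
sign-reversing involution that reverses one block of a permutation, and needs no
power series. Unimodality and the $\gamma$-vector are both read off from a single
expansion, which rests on a sign argument of Pan. The involution also proves a
conjecture of the same four authors on the binomial moments of the alternating
major index.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sym_n$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of
$[n]=\{1,\dots,n\}$. Following Chebikin~\cite{Che}, call $i\in[n-1]$ an
\emph{alternating descent} of $\pi$ if $i$ is odd and $\pi_i>\pi_{i+1}$, or $i$
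is even and $\pi_i<\pi_{i+1}$. Equivalently, the sign
\[
\eps_i(\pi):=(-1)^i\sgn(\pi_{i+1}-\pi_i)
\]
equals $1$. Let $\hD(\pi)$ be the set of alternating descents. Its size is
denoted by $\altdes(\pi)$, and the sum of its elements is the \emph{alternating
major index} $\altmaj(\pi)$. These definitions apply to any word with distinct
integer letters. Put
\[
\hA_n(t,q):=\sum_{\pi\in\Sym_n}t^{\altdes(\pi)}q^{\altmaj(\pi)}.
\]
Then $\hA_n(t):=\hA_n(t,1)$ is the \emph{alternating Eulerian polynomial}. Its
constant term is the \emph{Euler number} $E_n$, the number of permutations with
$\pi_1<\pi_2>\pi_3<\cdots$.

Exponential generating functions for $\hA_n(t)$ and $\hA_n(t,q)$ were found by
Chebikin~\cite{Che} and Remmel~\cite{Rem}, respectively. Ma and Yeh~\cite{MY1}
related $\hA_n(t)$ to the derivatives of the tangent function, and Pan~\cite{Pan}
explained this relation by means of signed permutations. The purpose of this
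paper is to simplify the proofs of the two main theorems of Lin, Ma, Wang and
Wang~\cite{LMWW}.

\subsection{Main results}
A polynomial $h_0+h_1t+\dots+h_dt^d$ of degree $d$ is \emph{palindromic} if
$h_i=h_{d-i}$ for all $i$, and \emph{unimodal} if its coefficients weakly
increase and then weakly decrease. A \emph{descent} of a word $w$ is an index $i$
with $w_i>w_{i+1}$, and a \emph{double descent} is a pair of consecutive
descents. A permutation is \emph{Simsun}~\cite{Sun} if, for every $k$, its
subword of letters at most $k$ has no double descent. Let $R(n,p)$ be the number
of Simsun permutations in $\Sym_n$ with $p$ descents, and let
$R_n(x):=\sum_pR(n,p)x^p$. The empty permutation gives $R_0(x)=1$.

\begin{theorem}[{\cite[Theorem 1.1]{LMWW}}]\label{thm:pos}
For every $n\ge1$, the polynomial $\hA_n(t)$ is palindromic and unimodal. The
coefficients of its expansion
\[
\hA_n(t)=\sum_{k=0}^{\floor{(n-1)/2}}a(n,k)(-2t)^k(1+t)^{n-1-2k}
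\]
are given by $\sum_ka(n,k)x^k=R_{n-1}(x+1)$.
\end{theorem}

In \cite{LMWW}, a case analysis of two insertion procedures gives a five-term
recurrence, and unimodality follows by induction. The expansion is then obtained
from a differential recurrence, or from the $\mathbf{cd}$-index. Later treatments
include those of Ding and Zhu~\cite{DZ}, within a study of stable polynomials,
and Pan and Qian~\cite{PQ}, through the $\mathbf{cd}$-index. Wang and
Zheng~\cite{WZ} recently strengthened unimodality to log-concavity, using
estimates for zeros and a computer verification. We deduce all of
Theorem~\ref{thm:pos} from one identity, Lemma~\ref{lem:exp}. That identity is
known, and the short proof included here combines known arguments. What we add is
that it already implies unimodality, so that no recurrence for $\hA_n(t)$ is
needed.

For the second theorem, set
\[
G_n(q):=\prod_{k=1}^{\floor{\log_2n}}\ \prod_{i=1}^{\floor{n/2^k}}(1+q^i).
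\]
By Legendre's formula, $G_n(1)$ is the largest power of $2$ dividing $n!$.

\begin{theorem}[{\cite[Theorem 1.2]{LMWW}}]\label{thm:div}
For every $n\ge1$, there is a palindromic polynomial
$\hE_n(q)\in\mathbb{Z}[q]$ with $\hE_n(0)=E_n$ such that
\[
\hA_n(1,q)=G_n(q)\hE_n(q).
\]
\end{theorem}

For instance, $\hA_4(1,q)=(1+q)^2(1+q^2)(5-7q+5q^2)$.

The only earlier proof of Theorem~\ref{thm:div} known to us is the original one.
It takes Remmel's generating function, which was derived with symmetric
functions, passes to an infinite product, and locates the poles of the Taylor
coefficients by induction with Fa\`a di Bruno's formula. Our proof replaces all
of this by one involution, Lemma~\ref{lem:inv}. The closest earlier argument is
\cite[Theorem 4.11]{LMWW}, where reversing the first $2m$ letters yields a single
factor $1+q^m$, and a combinatorial treatment of the higher powers is left open.
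We reach the full multiplicity by expanding the moments of $\altmaj$ in the signs
$\eps_i$ and letting the reversed block depend on the term of the expansion.

Section~\ref{sec:two} contains the two lemmas. Theorem~\ref{thm:pos} is deduced
from the first in Section~\ref{sec:pos}, and Theorem~\ref{thm:div} from the
second in Section~\ref{sec:div}. The two proofs are independent of each other,
and neither relies on a cited result. Section~\ref{sec:end} has some closing
comments.

\section{Two combinatorial identities}\label{sec:two}

\subsection{An expansion over Simsun permutations}
A \emph{peak} of $\sigma\in\Sym_n$ is a position $1<j<n$ with
$\sigma_{j-1}<\sigma_j>\sigma_{j+1}$. Let $P(n,p)$ count the permutations in
$\Sym_n$ with $p$ peaks. In the proof below, formula~\eqref{eq:pan} and the
argument for it are due to Pan~\cite[Theorem 1]{Pan}. The two recurrences and the
resulting relation between $P$ and $R$ are also known; see \cite{CS,MY2,Sun}.

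\begin{lemma}\label{lem:exp}
For $n\ge1$,
\begin{equation}\label{eq:exp}
\hA_n(t)=\sum_{p=0}^{\floor{(n-1)/2}}R(n-1,p)\,(1+t^2)^p(1+t)^{n-1-2p}.
\end{equation}
\end{lemma}

\begin{proof}
Sum $t^{\altdes(w)}$ over all words $w$ with $w_j=\pm\sigma_j$, where
$\sigma\in\Sym_n$. If we first fix the set of letters of $w$, which can be done
in $2^n$ ways, we see that the sum is $2^n\hA_n(t)$.

Now fix $\sigma$ instead. Assign each index $i\in[n-1]$ to the position
$j\in\{i,i+1\}$ where $\sigma_j$ is larger. In both cases
$\eps_i(w)=(-1)^{j-1}\sgn(w_j)$. So if position $j$ receives $d_j$ indices, the
sum over all choices of signs is $\prod_{j=1}^n(1+t^{d_j})$. Suppose that
$\sigma$ has $p$ peaks. These are the positions with $d_j=2$. Since
$\sum_jd_j=n-1$, there are $n-1-2p$ positions with $d_j=1$, and $p+1$ with
$d_j=0$. Hence
\begin{equation}\label{eq:pan}
2^n\hA_n(t)=\sum_{p=0}^{\floor{(n-1)/2}}2^{p+1}P(n,p)\,(1+t^2)^p(1+t)^{n-1-2p}.
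\end{equation}

To compare $P$ with $R$, insert a new largest letter. In a permutation of length
$n$ with $p$ peaks, the $2p+2$ slots at the ends or next to a peak preserve the
number of peaks, and the other $n-1-2p$ slots raise it by one. In a Simsun
permutation of length $n-1$ with $p$ descents, a double descent arises exactly at
the $p$ slots just before the larger letter of a descent. The $p+1$ slots inside
a descent or at the right end are different from these and preserve the number of
descents, and the other $n-1-2p$ slots raise it by one. Thus
\begin{align}
P(n+1,p)&=2(p+1)P(n,p)+(n+1-2p)P(n,p-1),\notag\\
R(n,p)&=(p+1)R(n-1,p)+(n+1-2p)R(n-1,p-1).\label{eq:rec}
\end{align}
As $P(1,0)=R(0,0)=1$, induction gives $P(n,p)=2^{n-1-p}R(n-1,p)$. In particular
$R(n-1,p)=0$ for $2p>n-1$, and \eqref{eq:pan} becomes \eqref{eq:exp}.
\end{proof}

\subsection{A sign-reversing involution}
For $T\subseteq[n-1]$, put $\eps_T(\pi):=\prod_{i\in T}\eps_i(\pi)$.

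\begin{lemma}\label{lem:inv}
Let $m\ge1$ and $r=\floor{n/(2m)}$, and let $\zeta\in\mathbb{C}$ satisfy
$\zeta^m=-1$. If $T\subseteq[n-1]$ and $|T|<r$, then
\[
\sum_{\pi\in\Sym_n}\eps_T(\pi)\,\zeta^{\altmaj(\pi)}=0.
\]
\end{lemma}

\begin{proof}
Call the $r+1$ multiples of $2m$ in $[0,n]$ \emph{cut points}, and suppose that
$c$ of them lie in $T$. The cut points outside $T$ delimit $r-c$ consecutive
intervals, while only $|T|-c<r-c$ elements of $T$ are not cut points. So one of
these intervals, say $[u,v]$ with $v-u=2mk$, contains no such element. Then
$T\cap[u,v]$ consists exactly of the $k-1$ cut points strictly between $u$
and~$v$.

Let $\pi'$ be obtained from $\pi$ by reversing the block
$\pi_{u+1}\cdots\pi_v$. The block does not depend on $\pi$, so $\pi\mapsto\pi'$
is an involution of $\Sym_n$. It preserves $\eps_i$ for $i\notin[u,v]$. For
$u<i<v$, the mirror image $i^*=u+v-i$ has the same parity as $i$, and therefore
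\begin{equation}\label{eq:flip}
\eps_{i^*}(\pi')=-\eps_i(\pi).
\end{equation}
Since $i\mapsto i^*$ permutes the $k-1$ elements of $T\cap[u,v]$, we get
$\eps_T(\pi')=(-1)^{k-1}\eps_T(\pi)$.

Modulo $2m$, the indices $u$ and $v$ contribute nothing to $\altmaj$, and
$i^*\equiv-i$. Hence \eqref{eq:flip} gives
\begin{align*}
\altmaj(\pi')-\altmaj(\pi)
&\equiv\sum_{\substack{u<i<v\\ i\notin\hD(\pi)}}i^*
      -\sum_{\substack{u<i<v\\ i\in\hD(\pi)}}i
 \equiv-\sum_{u<i<v}i\\
&\equiv-mk(2mk-1)\equiv mk\pmod{2m}.
\end{align*}
So the involution multiplies each summand by $(-1)^{k-1}\zeta^{mk}=-1$.
\end{proof}

For example, take $n=9$, $m=2$ and $T=\{4\}$, so that $[u,v]=[0,8]$. The
permutation $\pi=352894176$ is paired with $\pi'=714982536$. Here
$\hD(\pi)=\{4,5\}$ and $\hD(\pi')=\{1,2,5,6,7,8\}$, and the pair contributes
$\zeta^9-\zeta^{29}=0$.

\section{Positivity results}\label{sec:pos}

Let $U_d$ be the set of real polynomials $\sum_ih_it^i$ such that $h_i=h_{d-i}$
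for all $i\in\mathbb{Z}$ and $h_{i-1}\le h_i$ for all $i\le d/2$, where $h_i=0$
for $i<0$. This set is closed under nonnegative linear combinations. Moreover
$(1+t)U_d\subseteq U_{d+1}$. Indeed, consecutive coefficients of the product
differ by $h_i-h_{i-2}$, and $h_{i-2}\le h_{i-1}\le h_i$ for $i\le(d+1)/2$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pos}}]
Put $x=-2t/(1+t)^2$. Then $1+x=(1+t^2)/(1+t)^2$, so \eqref{eq:exp} reads
$\hA_n(t)=(1+t)^{n-1}R_{n-1}(1+x)$. This is the asserted expansion.

It remains to show that $\hA_n(t)\in U_{n-1}$. The coefficients of
$(1+t^2)^p(1+t)$ are $\binom p0,\binom p0,\binom p1,\binom p1,\dots,
\binom pp,\binom pp$, so this polynomial is in $U_{2p+1}$. Hence every term of
\eqref{eq:exp} with $2p<n-1$ is in $U_{n-1}$. This settles even $n$, and $n=1$ is
trivial.

For $n=2k+1\ge3$, only the term $p=k$ is left. By \eqref{eq:rec},
\[
R(2k,k-1)\ge k\,R(2k-1,k-1)=k\,R(2k,k).
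\]
We may therefore group each copy of $(1+t^2)^k$ in \eqref{eq:exp} with $k$ copies
of $(1+t^2)^{k-1}(1+t)^2$. The sum of such a group is the palindromic polynomial
\[
\sum_ih_it^i=(k+1)(1+t^2)^k+2kt(1+t^2)^{k-1},
\]
whose coefficients satisfy
\[
(h_{2j-1},\,h_{2j},\,h_{2j+1})=\binom kj\,(2j,\;k+1,\;2k-2j).
\]
Thus $h_{2j-1}\le h_{2j}$ when $2j\le k$, and $h_{2j}\le h_{2j+1}$ when
$2j+1\le k$. Each group is therefore in $U_{2k}$, and so is $\hA_{2k+1}(t)$.
\end{proof}

For example, $R_4(x)=1+11x+4x^2$, and the grouping gives
\[
\hA_5(t)=(1+t)^4+3(1+t^2)(1+t)^2+4(3+4t+6t^2+4t^3+3t^4).
\]

\section{Divisibility results}\label{sec:div}

\subsection{The factorization of \texorpdfstring{$\hA_n(1,q)$}{An(1,q)}}
We compare the multiplicities of the roots of $G_n(q)$ with those of
$\hA_n(1,q)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:div}}]
Write $f(q)=\hA_n(1,q)$. Let $m\ge1$, $\zeta^m=-1$ and
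$0\le j<\floor{n/(2m)}$. Since
\[
\altmaj=\frac12\sum_{i=1}^{n-1}i\,(1+\eps_i)
\qquad\text{and}\qquad \eps_i^2=1,
\]
the function $\binom{\altmaj}{j}$ on $\Sym_n$ is a linear combination of
functions $\eps_T$ with $|T|\le j$. Lemma~\ref{lem:inv} therefore gives
\begin{equation}\label{eq:mom}
\frac{\zeta^jf^{(j)}(\zeta)}{j!}
=\sum_{\pi\in\Sym_n}\binom{\altmaj(\pi)}{j}\zeta^{\altmaj(\pi)}=0.
\end{equation}
So $f$ vanishes at $\zeta$ to order at least $\floor{n/(2m)}$.

Any root $\zeta$ of $G_n$ is a root of unity of even order, say $2m$, and then
$\zeta^m=-1$. The factor $1+q^i$ has a simple root at $\zeta$ if $i=lm$ with $l$
odd, and no root there otherwise. So the multiplicity of $\zeta$ in $G_n$ is the
number of pairs $(k,l)$ of positive integers with $l$ odd and $2^kl\le n/m$. This
is the number of even integers in $[1,n/m]$, namely $\floor{n/(2m)}$. Hence $G_n$
divides $f$, and $\hE_n:=f/G_n$ lies in $\mathbb{Z}[q]$ because $G_n$ is a monic
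integer polynomial.

Finally, $\hE_n(0)=f(0)=E_n$. Replacing each $\pi_i$ by $n+1-\pi_i$ negates every
$\eps_i$, so $f(q)=q^{\binom n2}f(1/q)$. Also $G_n(q)=q^{\deg G_n}G_n(1/q)$.
Dividing these two identities shows that $\hE_n$ is palindromic.
\end{proof}

Both main theorems are now proved. The rest of this section records two
by-products.

\subsection{Factors of \texorpdfstring{$\hA_n(q^s,q)$}{An(q\^{}s,q)}}
The case $m=1$ of the next result is \cite[Theorem 4.7]{LMWW}, proved there with
a quadratic recursion.

\begin{theorem}
Let $n,m\ge1$ and $s\ge0$ be integers, and suppose that
$r=\floor{(n+s)/(2m)}-\lceil s/(2m)\rceil$ is positive. Then $(1+q^m)^r$ divides
$\hA_n(q^s,q)$.
\end{theorem}

\begin{proof}
The polynomial $\hA_n(q^s,q)$ enumerates $\Sym_n$ by the statistic
$\sum_{i\in\hD(\pi)}(i+s)$. In the proof of Lemma~\ref{lem:inv}, take as cut
points the $r+1$ integers $i\in[0,n]$ for which $2m$ divides $i+s$. The sum $u+v$
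is still even, so \eqref{eq:flip} holds. Modulo $2m$ we have
$u+s\equiv v+s\equiv0$, $i^*+s\equiv-(i+s)$ and
$\sum_{u<i<v}(i+s)\equiv mk(2mk-1)$. So the lemma holds for the new statistic and
this value of $r$. The statistic is an affine function of the $\eps_i$, so the
argument for \eqref{eq:mom} shows that $\hA_n(q^s,q)$ vanishes to order at least
$r$ at each of the $m$ simple roots of $1+q^m$.
\end{proof}

\subsection{The conjecture on binomial moments}
The following statement is \cite[Conjecture 4.10]{LMWW}, of which the case $j=0$
was proved there.

\begin{corollary}\label{cor:conj}
Let $n,m\ge1$ and $0\le j<\floor{n/(2m)}$. Let $N_l$ be the sum of
$\binom{\altmaj(\pi)}{j}$ over all $\pi\in\Sym_n$ with
$\altmaj(\pi)\equiv l\pmod{2m}$. Then $N_l=N_{l+m}$ for $0\le l<m$.
\end{corollary}

\begin{proof}
By \eqref{eq:mom}, the polynomial $\sum_{l=0}^{m-1}(N_l-N_{l+m})q^l$ vanishes at
all $m$ roots of $1+q^m$. Its degree is less than $m$, so it is zero.
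\end{proof}

\begin{remark}
Corollary~\ref{cor:conj} was proposed as a strengthening of the divisibility of
$\hA_n(1,q)$ by $(1+q^m)^{\floor{n/(2m)}}$. The two statements are in fact
equivalent, since each says that \eqref{eq:mom} holds for all roots $\zeta$ of
$1+q^m$ and all $j<\floor{n/(2m)}$. The contribution of Lemma~\ref{lem:inv} is a
combinatorial reason for them.
\end{remark}

\section{Concluding remarks}\label{sec:end}

Our involution depends on the set $T$, and the sums for different $T$ are
combined linearly in \eqref{eq:mom}. It therefore does not give a single
bijection between sets counted by the two sides of Corollary~\ref{cor:conj}, and
one may still ask for a natural one. It also leaves open how to interpret the
coefficients of $\hE_n(q)$, which take both signs.

\begin{thebibliography}{99}

\bibitem{Che}
D.~Chebikin, Variations on descents and inversions in permutations,
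\emph{Electron. J. Combin.} \textbf{15} (2008), \#R132.

\bibitem{CS}
C.-O.~Chow and W.~C.~Shiu, Counting simsun permutations by descents,
\emph{Ann. Comb.} \textbf{15} (2011), 625--635.

\bibitem{DZ}
M.-J.~Ding and B.-X.~Zhu, Stability of combinatorial polynomials and its
applications, arXiv:2106.12176.

\bibitem{LMWW}
Z.~Lin, S.-M.~Ma, D.~G.~L.~Wang and L.~Wang, Positivity and divisibility of
alternating descent polynomials, arXiv:2011.02685. Published as: Positivity and
divisibility of enumerators of alternating descents, \emph{Ramanujan J.}
\textbf{58} (2022). Statement numbers refer to the arXiv version.

\bibitem{MY1}
S.-M.~Ma and Y.-N.~Yeh, Enumeration of permutations by number of alternating
descents, \emph{Discrete Math.} \textbf{339} (2016), 1362--1367.

\bibitem{MY2}
S.-M.~Ma and Y.-N.~Yeh, The peak statistics on simsun permutations,
\emph{Electron. J. Combin.} \textbf{23}(2) (2016), \#P2.14.

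\bibitem{Pan}
Q.~Pan, A new combinatorial formula for alternating descent polynomials,
arXiv:2207.06212.

\bibitem{PQ}
Q.~Pan and C.~Qian, On the $cd$-index for alternating descents,
\emph{Electron. J. Combin.} \textbf{31}(4) (2024), \#P4.29.

\bibitem{Rem}
J.~B.~Remmel, Generating functions for alternating descents and alternating major
index, \emph{Ann. Comb.} \textbf{16} (2012), 625--650.

\bibitem{Sun}
S.~Sundaram, The homology representations of the symmetric group on
Cohen--Macaulay subposets of the partition lattice, \emph{Adv. Math.}
\textbf{104} (1994), 225--296.

\bibitem{WZ}
L.~Wang and S.~Zheng, Log-concavity for alternating Eulerian polynomials,
arXiv:2611.23292.

\end{thebibliography}

\end{document}
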